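\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\operatorname{tr}}
\def\ran{\operatorname{ran}}
\def\spr{\operatorname{spr}}
\def\e{\mathrm{e}}
\def\im{\mathrm{i}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}

\title{Scaling laws for quantum metrology with bounded quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

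\begin{document}
\maketitle

\begin{abstract}
We determine the growth exponent of the Fisher information obtainable from $n$ uses of a noisy channel when no noiseless ancilla, or only one of given dimension, is available. Measurements, feedback and classical memory are unrestricted. The Heisenberg limit is attained if and only if the available space contains an exact error correcting code on which the signal acts, and the best such code gives the optimal constant. The dichotomy between linear and quadratic growth, known for unrestricted ancillas, fails: The exponent is always rational, every rational number between $1$ and $2$ occurs, and so does the growth $n\log n$. We treat channels as well as Lindblad evolutions under fast control.
\end{abstract}

\section{Introduction}

We study the estimation of a parameter $\theta$ from $n$ consecutive uses of a channel
\begin{equation}\label{channel}
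\cE_\theta(\rho)=\sum_jK_j(\theta)\rho K_j(\theta)^*
\end{equation}
by an experimenter with bounded quantum memory. Between two uses any operation is allowed, including measurements and feedback based on all earlier outcomes. While the channel acts, however, its input is the only quantum system being kept. A noiseless ancilla of dimension $k$ is covered by passing to $\cE_\theta\otimes\mathrm{id}_k$. The question is how the best Fisher information $F_n$ grows with $n$.

For ancillas of unrestricted size the answer is a dichotomy \cite{DM,ZJ,KGAD}. The growth is quadratic (the Heisenberg limit) if $G=\im\sum_jK_j^*\dot K_j$ lies outside the span of the operators $K_i^*K_j$, and linear (the standard quantum limit) otherwise. The same alternative holds for Lindblad evolutions \cite{DCS,ZZPJ}. The upper bounds behind these results hold for every ancilla, and so cannot detect its absence.

Much less is known when the ancilla is restricted. Sufficient conditions for the Heisenberg limit are given in \cite{LZCJ,LY,LZ}, and in \cite{ZMJ} the ancilla is traded for a growing number of probes. In \cite{LZCJ} there is also a model which has a useful code with an ancilla and none without; this leaves open what protocols other than error correction might achieve. Zhou \cite{Z} proved the bound $O(n^{3/2})$ for noisy qubit channels without intermediate measurements, and asked about higher dimensions, about measurement and feed-forward, and about the dependence on the size of the ancilla. Very recently Santos and Nimmrichter \cite{SN} bounded the Fisher information under classical feedback in order to exhibit an advantage of coherent feedback. To our knowledge, neither a necessary and sufficient condition for the Heisenberg limit nor the possible rates of growth were known for general channels. We obtain both.

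The answer is expressed in terms of two-dimensional subspaces of the input space, or {\it codes}. A code $P$ picks up a {\it signal} $s(P)$ per use and suffers an {\it error} $\eps(P)$ which no recovery can undo. It thus survives about $1/\eps(P)$ uses. Let $S(\delta)$ be the largest signal among the codes with error at most $\delta$. We show that
\begin{equation}\label{law}
F_n\asymp n+n^2S(1/n)^2,
\end{equation}
except when the two terms have the same order. In that marginal case we determine $F_n$ only up to a factor $\log n$, and we show that this factor can be present. If a code with signal is exact, Eq.~(\ref{law}) gives the Heisenberg limit. It may also happen that all exact codes are blind to the signal, while nearby codes acquire signal faster than they acquire noise. Then the exponent is fractional.

The main work is in the upper bound, since a protocol need not use any code. We propagate its estimator backwards in time, which yields an observable at each step. That observable and a pure component of the state span a plane. The error of this plane, seen as a code, turns out to be paid for out of the variance of the estimator. Every protocol is thereby made to account for its sensitivity in terms of codes.

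Sect.~\ref{sec:res} contains the scaling laws and the two estimates behind them. Sect.~\ref{sec:appl} applies them, and in particular constructs channels with prescribed exponent. The longer proofs are deferred to Sect.~\ref{sec:proofs}.

\section{General results}\label{sec:res}

All Hilbert spaces are finite-dimensional. The parameter is estimated at $\theta=0$. A dot denotes the derivative there, and an omitted argument means $\theta=0$. Constants $c,C>0$, and those implied by $\asymp$ and $O(\cdot)$, may depend on the channel but not on $n$ or on the protocol.

\subsection{Preliminaries}

{\it Channels.\/} We assume the following of (\ref{channel}).
\begin{hyp}\label{h1}
The finitely many operators $K_j(\theta):\cH\to\cH'$, with $\dim\cH\ge2$, are differentiable at $0$ and satisfy $\sum_jK_j(\theta)^*K_j(\theta)=1$ near $0$. Moreover $\dot\cE\neq0$.
\end{hyp}
We set
\[
G=\im\sum_jK_j^*\dot K_j,\qquad a=\Bigl\|\sum_j\dot K_j^*\dot K_j\Bigr\|^{1/2}.
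\]
Then $G=G^*$ and $\|G\|\le a$. Neither quantity changes if the $K_j(\theta)$ are mixed by a unitary matrix independent of $\theta$.

\medskip\noindent
{\it Protocols.\/} An instrument is a finite family of completely positive maps, indexed by outcomes, whose sum preserves the trace.
\begin{definition}
A protocol with $n$ uses prepares a state on $\cH$ and then repeats the following step $n$ times: It applies $\cE_\theta$, and then an instrument from $\cH'$ to $\cH$ chosen as a function of all earlier outcomes. The state and the instruments do not depend on $\theta$. If $p_\theta(h)$ is the law of the complete record $h$ of outcomes, the Fisher information of the protocol is
\[
F=\sum_{h:\,p(h)>0}\dot p(h)^2/p(h).
\]
Its supremum over all protocols is $F_n$.
\end{definition}
The last instrument includes an arbitrary final measurement. Hence $F_n$ is also the supremum of the quantum Fisher information of probe and record together \cite{BC}. Independent repetitions give
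\begin{equation}\label{sql}
F_n\ge nF_1>0.
\end{equation}

\noindent
{\it Codes.\/} A code is an orthogonal projection $P$ of rank two on $\cH$. We write $P=JJ^*$ with an isometry $J:\C^2\to\cH$. The signal of the code is
\[
s(P)=\spr(J^*GJ),
\]
where $\spr$ is the distance between the two eigenvalues. A recovery is a channel $\cR$ from $\cH'$ to $\C^2$. It defines the logical channel $\cN=\cR\circ\cE(J\cdot J^*)$. The error of the code is
\begin{equation}\label{err}
\eps(P)=\min_\cR\bigl(1-\langle\Phi,(\mathrm{id}\otimes\cN)(\Phi\Phi^*)\Phi\rangle\bigr),
\end{equation}
where $\Phi\in\C^2\otimes\C^2$ is the standard maximally entangled vector. If the Kraus operators of $\cN$ are written as $B_k=c_k1+C_k$ with $\tr C_k=0$, the quantity being minimized equals
\begin{equation}\label{errk}
1-\sum_k|c_k|^2=\frac12\sum_k\|C_k\|_2^2.
\end{equation}
Both $s$ and $\eps$ are continuous functions of $P$. A code is {\it exact} if $\eps(P)=0$. By \cite{KL} this holds iff $PK_i^*K_jP\in\C P$ for all $i,j$. Finally, let
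\[
S(\delta)=\max\{s(P)\mid\eps(P)\le\delta\},\qquad(\delta\ge0),
\]
with $\max\varnothing=0$.

\begin{lem}\label{lem:beta}
Either $S$ vanishes near $0$, in which case we set $\beta=\infty$, or there is a rational $\beta\ge0$ with $S(\delta)\asymp\delta^{\beta/2}$ as $\delta\downarrow0$. One has $S(\delta)\to S(0)$, so that $\beta=0$ iff $S(0)>0$. For each finite $b\in(0,\beta]$,
\begin{equation}\label{loj}
s(P)\le C\eps(P)^{b/2}\qquad\text{for all codes }P.
\end{equation}
\end{lem}
\noindent{\bf Proof.}
The expression minimized in (\ref{err}) is a real polynomial in $J$ and in the Choi matrix of $\cR$. By the Tarski--Seidenberg theorem $\eps$, $s$ and $S$ are semialgebraic. A semialgebraic function of $\delta>0$ either vanishes near $0$ or is asymptotic there to a non-zero multiple of a rational power of $\delta$ \cite{BCR}. The remaining claims follow because $S$ is bounded and the set of codes is compact.\qed

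\subsection{A scaling law for channels}

\begin{thm}[Scaling law]\label{thm:main}
Assume Hypothesis~\ref{h1}. As $n\to\infty$:
\begin{enumerate}
\item If $\beta=0$, then $F_n/n^2\to S(0)^2$.
\item If $0<\beta<1$, then $F_n\asymp n^{2-\beta}$.
\item If $\beta=1$, then $cn\le F_n\le Cn\log n$.
\item If $1<\beta\le\infty$, then $F_n\asymp n$.
\end{enumerate}
In particular $\log F_n/\log n$ converges to the rational number $\max(1,2-\beta)$.
\end{thm}

\begin{cor}[Criterion for the Heisenberg limit]\label{cor:hl}
One has $F_n\asymp n^2$ iff there is a code with
\[
PK_i^*K_jP\in\C P\quad\text{for all }i,j,\qquad PGP\notin\C P.
\]
Otherwise $F_n=O(n^\alpha)$ for some $\alpha<2$.
\end{cor}

\begin{rem}
In the first two cases the lower bounds are attained by applying one fixed recovery after each use and measuring only at the end. Adaptivity and classical memory thus gain at most a constant factor, and in the first case nothing to leading order.
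\end{rem}
\begin{rem}
The operator $G$ depends on the Kraus representation chosen in (\ref{channel}). The theorem shows that $S(0)$ and $\min(\beta,1)$ do not.
\end{rem}

The upper bounds all come from the following estimate, whose constants do not depend on the dimension.

\begin{prop}[Codes from protocols]\label{prop:key}
For each protocol with $n$ uses and Fisher information $F$ there are a random number $x\ge0$ and a random code $P$ such that
\begin{equation}\label{key1}
\E x^2\le1,\qquad \sqrt F\le n\,\E[x\,s(P)]+2a\sqrt n,
\end{equation}
and, for all $\lambda>0$ and $0<\gamma\le1$,
\begin{equation}\label{key2}
\E\bigl[x^2w(x)\eps(P)\bigr]\le\frac{216}{\gamma n},\qquad
w(x)=\min(x/\lambda,\lambda/x)^{2\gamma}.
\end{equation}
\end{prop}

The lower bounds come from the usual error corrected protocol \cite{ZZPJ,ZJ}, run with a code which need not be exact.

\begin{prop}[Protocols from codes]\label{prop:low}
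For each code there is a protocol with $n$ uses and a single outcome $\pm1$, whose mean has $\theta$-derivative at least
\[
n\Bigl(\bigl(1-8n\eps(P)\bigr)s(P)-6a\sqrt{\eps(P)}\Bigr).
\]
This quantity is therefore a lower bound for $\sqrt{F_n}$.
\end{prop}

\subsection{A scaling law for Lindblad evolutions}

Let the probe evolve on $\cH$ under $\cL_\theta=-\im\theta[G,\cdot]+\cL$, where $G=G^*$ is not a multiple of $1$ and
\[
\cL\rho=-\im[H,\rho]+\sum_{j\ge1}\bigl(L_j\rho L_j^*-\tfrac12\{L_j^*L_j,\rho\}\bigr).
\]
A protocol now applies adaptively chosen instruments at finitely many prescribed times in $[0,T]$. There is no bound on their number. Let $F(T)$ be the supremum of the Fisher information. The signal $s(P)$ is defined by $G$ as before, while the error becomes a rate.

\begin{lem}\label{lem:rate}
Let $\eps_\tau(P)$ be the error for the channel $\e^{\tau\cL}$. The limit $\eps(P)=\lim_{\tau\downarrow0}\eps_\tau(P)/\tau$ exists uniformly in $P$, and is continuous and semialgebraic. It vanishes iff
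\begin{equation}\label{kl}
PL_jP\in\C P,\qquad PL_i^*L_jP\in\C P\qquad\text{for all }i,j.
\end{equation}
\end{lem}

Thus $S$ and $\beta$ can be defined from this rate, and Lemma~\ref{lem:beta} applies.

\begin{thm}\label{thm:lind}
Theorem~\ref{thm:main} holds with $F(T)$ and $T$ in place of $F_n$ and $n$. In particular $F(T)\asymp T^2$ iff some code satisfies (\ref{kl}) and $PGP\notin\C P$.
\end{thm}

\begin{rem}
That such a code suffices is known \cite{ZZPJ}. Its necessity shows that in the model of (\cite{LZCJ}, Appendix A) every protocol on a single probe without ancilla misses the Heisenberg limit by a power of $T$.
\end{rem}

\section{Applications}\label{sec:appl}

We first consider channels without exact codes. We then introduce a class of channels whose good codes can be listed, and use it to show that all the rates allowed by Theorem~\ref{thm:main}, including both ends of the marginal range, do occur.

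\subsection{Channels without exact codes}

\begin{cor}\label{cor:none}
If $\eps_0=\min_P\eps(P)>0$, then $F_n\le10^4a^2n/\eps_0$.
\end{cor}
\noindent{\bf Proof.}
For $\gamma=1/2$ and $x\ge\lambda$ we have $x^2w(x)=\lambda x$. So (\ref{key2}) gives $\E x\le\lambda+432/(n\eps_0\lambda)$, which is below $42(n\eps_0)^{-1/2}$ for the best $\lambda$. By (\ref{key1}) and $s\le2a$, we get $\sqrt F\le86a(n/\eps_0)^{1/2}$.\qed

For a channel from a qubit to a qubit the only code is $P=1$, and it is exact only if $\cE$ is unitary. The bound $O(n^{3/2})$ of \cite{Z} can therefore be replaced by $O(n)$, even with measurement and feed-forward. This special case may overlap with \cite{SN}, and we claim no priority for it.

\subsection{Noise defined by quadratic forms}

Let $\cH=\C e_\star\oplus\C^q$, with orthonormal basis $e_\star,e_0,\dots,e_{q-1}$, and let $Q_1,\dots,Q_m$ be quadratic forms on $\mathbb{R}^q$. Let $A_1,\dots,A_N$ be the symmetric matrices of these forms together with the matrices $\im(e_ke_l^*-e_le_k^*)$, $(0\le k<l<q)$. We rescale them by positive constants so that $\|A_j\|\le1/2$, and set $A_je_\star=0$. Given $G=G^*$, define
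\begin{equation}\label{weak}
K_{j\pm}(\theta)\psi=\Bigl(\frac{1\pm A_j}{2N}\Bigr)^{1/2}\e^{-\im\theta G}\psi\otimes|j,\pm\rangle\ \in\ \cH'=\cH\otimes\C^{2N}.
\end{equation}
The noise is a weak measurement of a random $A_j$, whose result is part of the output. For a unit vector $u\in\mathbb{R}^q$ let $P_u=e_\star e_\star^*+uu^*$ and $|Q(u)|=\sum_j|Q_j(u)|$.

\begin{lem}\label{lem:forms}
For the channel (\ref{weak}) one has $\eps(P_u)\asymp|Q(u)|^2$, and every exact code is some $P_u$. If $0<b\le1$ and $s(P_u)\le C|Q(u)|^b$ for all $u$, then (\ref{loj}) holds for all codes.
\end{lem}

\begin{exa}
For $G=e_\star e_\star^*$ we have $s(P_u)=1$. By Corollary~\ref{cor:hl} the Heisenberg limit is attainable iff the forms have a common non-trivial zero. For the forms $u_k^2-u_0^2$ and $(\sum_kc_ku_k)^2$, with integers $c_k$, this is the partition problem. Deciding attainability from the rational matrices $A_j$ and $G$ is thus NP-hard. With an unrestricted ancilla it is a matter of linear algebra.
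\end{exa}

\subsection{Fractional exponents}

\begin{thm}\label{thm:all}
For every rational $\alpha\in(1,2)$ there is a channel with $F_n\asymp n^\alpha$. It can be chosen with $\cH'=\cH$. There is also a Lindblad evolution with $F(T)\asymp T^\alpha$.
\end{thm}

For $\alpha=2-p/q$, $(1\le p<q)$, the example is (\ref{weak}) with the forms
\begin{equation}\label{curve}
u_0u_{k+1}-u_1u_k,\qquad u_k^2-u_{k-1}u_{k+1},\qquad(1\le k\le q-1,\ u_q:=0),
\end{equation}
and $G=(e_0e_p^*+e_pe_0^*)/2$. Its only exact code is $P_{e_0}$, which has no signal. The codes $P_u$ with $u$ proportional to $(1,z,\dots,z^{q-1})$ have signal of order $z^p$ and error of order $z^{2q}$. For $q=2$ the input is a qutrit and $F_n\asymp n^{3/2}$.

\subsection{The marginal case}

Let $q=2$ and
\begin{equation}\label{marg}
A_1=\tfrac12(e_0e_1^*+e_1e_0^*),\qquad A_2=\tfrac12e_1e_1^*,\qquad A_3=\tfrac\im2(e_0e_1^*-e_1e_0^*).
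\end{equation}

\begin{thm}\label{thm:log}
For the noise (\ref{weak}, \ref{marg}) both $G=A_1$ and $G=e_\star e_1^*+e_1e_\star^*$ give $\beta=1$. In the first case $F_n\asymp n$, and in the second $F_n\asymp n\log n$.
\end{thm}

Neither bound in the third case of Theorem~\ref{thm:main} can therefore be improved in terms of $\beta$ alone. The protocol which gains the logarithm uses feedback to change the code after each use.

\section{Proofs and supplementary results}\label{sec:proofs}

We use two facts about the fidelity $\mathcal F=\|\sqrt\omega\sqrt{\omega'}\|_1$ of two states. It is the largest overlap of given purifications, optimized over isometries from the smaller purifying space into the larger \cite{U}. It is also the minimum of $\sum_k(\tr\Pi_k\omega\,\tr\Pi_k\omega')^{1/2}$ over measurements $\{\Pi_k\}$ \cite{FC}.

We begin with a version of the equivalence between the error of a code and the information lost to the environment \cite{SW,BO}. What matters here is that part 1 is linear in $\eps$ and involves a single measurement of the environment.

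\begin{lem}\label{lem:leak}
Let $P$ be a code.
\begin{enumerate}
\item After a unitary mixing of the $K_j$, there is an orthonormal basis $u,v$ of $\ran P$ with $\sum_j(\|K_ju\|-\|K_jv\|)^2\ge\eps(P)/3$.
\item If $K=\sum_jz_jK_j$ with $\sum_j|z_j|^2\le1$, then $\bigl|\|Ku\|-\|Kv\|\bigr|\le\sqrt{8\eps(P)}$ for all unit vectors $u,v\in\ran P$.
\end{enumerate}
\end{lem}
\noindent{\bf Proof.}
1. Let $V=\sum_jK_j\otimes|j\rangle$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $\sigma_0=1$. Define operators on the environment by $\varrho_i=\frac12\tr_{\cH'}(VJ\sigma_iJ^*V^*)$. The vector $(1\otimes VJ)\Phi$ purifies the first of the two states
\[
\omega=\frac12\sum_{i=0}^3\sigma_i^T\otimes\varrho_i,\qquad\omega'=\frac12\,1\otimes\varrho_0.
\]
The second is purified by the product of $\Phi$ with a purification of $\varrho_0$. The optimal isometry on $\cH'$, followed by a partial trace, is a recovery. Hence $\eps(P)\le1-\mathcal F^2\le2(1-\mathcal F)$.

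For $i\ge1$ the operators $\varrho_0\pm\varrho_i$ are states. So $\varrho_i$ vanishes on $\ker\varrho_0$, and $\varrho_i=\frac12\{\varrho_0,\Lambda_i\}$ for some $\Lambda_i=\Lambda_i^*$. Then $\omega-\omega'=\frac12\{\omega',\Lambda\}$ with $\Lambda=\sum_{i=1}^3\sigma_i^T\otimes\Lambda_i$. For the optimal measurement put $p_k=\tr\Pi_k\omega$ and $p_k'=\tr\Pi_k\omega'$. The Cauchy--Schwarz inequality gives $(p_k-p_k')^2\le p_k'\tr(\Pi_k\Lambda\omega'\Lambda)$, as in \cite{BC}. Thus
\[
\eps(P)\le\sum_k\Bigl(\sqrt{p_k}-\sqrt{p_k'}\Bigr)^2\le\tr\omega'\Lambda^2=\sum_{i=1}^3\tr\varrho_0\Lambda_i^2.
\]
Choose $i$ with $\tr\varrho_0\Lambda_i^2\ge\eps(P)/3$. Mix the Kraus operators so that $\Lambda_i|j\rangle=\mu_j|j\rangle$, and let $u,v$ be the images under $J$ of the eigenvectors of $\sigma_i$. With $\pi_j=\langle j|\varrho_0|j\rangle$ we have $\|K_ju\|^2=\pi_j(1+\mu_j)$ and $\|K_jv\|^2=\pi_j(1-\mu_j)$. The claim follows from $\tr\varrho_0\Lambda_i^2=\sum_j\pi_j\mu_j^2$ and from $(\sqrt{1+\mu}-\sqrt{1-\mu})^2\ge\mu^2$, $(|\mu|\le1)$.

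2. We may assume $\sum_j|z_j|^2=1$, so that $K$ belongs to a Kraus representation. Let $R_l$ be Kraus operators of an optimal recovery and write $R_lKJ=c_l1+C_l$. By (\ref{errk}), $\|Ku\|=(\sum_l\|R_lKu\|^2)^{1/2}$ differs from $(\sum_l|c_l|^2)^{1/2}$ by at most $\sqrt{2\eps(P)}$. The same holds for $v$.\qed

\pf{Proof of Proposition~\ref{prop:key}}
We may assume $F>0$. Let $f=\dot p/(p\sqrt F)$ where $p>0$, and $f=0$ elsewhere. Then $\sum_hpf^2=1$ and $\sum_h\dot pf=\sqrt F$.

\medskip\noindent
{\it Backward evolution.\/} Let $h$ be a record after $t$ steps. Let $R_l$ be Kraus operators of the next instrument, each belonging to one outcome. For $k=(l,j)$ put $W_k(\theta)=R_lK_j(\theta)$, and let $hk$ be the record $h$ extended by the outcome of $R_l$. Note that
\[
\sum_kW_k^*W_k=1,\qquad\sum_kW_k^*\dot W_k=-\im G,\qquad\sum_k\dot W_k^*\dot W_k\le a^2.
\]
Define self-adjoint operators on $\cH$ by
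\[
X_n(h)=f(h)1,\qquad X_t(h)=\sum_kW_k^*X_{t+1}(hk)W_k.
\]
Let $\rho_t(h)$ be the unnormalized state at $\theta=0$ which goes with the record $h$. The product rule gives
\begin{equation}\label{duh}
\sqrt F=\sum_{t=0}^{n-1}\sum_h\sum_k2\Re\tr\bigl(\dot W_k^*X_{t+1}(hk)W_k\,\rho_t(h)\bigr).
\end{equation}
All these sums over $k$ are unchanged by a unitary mixing of the $K_j(\theta)$.

\medskip\noindent
{\it A process of pure states.\/} We construct random records $h_t$ and unit vectors $\psi_t$ with
\begin{equation}\label{unr}
\E[\psi_t\psi_t^*\,;\,h_t=h]=\rho_t(h).
\end{equation}
(The freedom in such a decomposition is also what underlies the convex roof formula for the quantum Fisher information \cite{TP,Y}.) Draw $\psi_0$ from a spectral decomposition of the initial state. Given $(h_t,\psi_t)$, write
\[
X_t(h_t)\psi_t=m_t\psi_t+x_t\eta_t,
\]
where $m_t$ is real, $x_t\ge0$, and $\eta_t$ is a unit vector orthogonal to $\psi_t$, chosen arbitrarily if $x_t=0$. Let $P_t$ be the code spanned by $\psi_t$ and $\eta_t$. For the next step use the Kraus operators which Lemma~\ref{lem:leak}.1 provides for $P_t$. Choose $k$ with probability $p_k=\|W_k\psi_t\|^2$, and set $h_{t+1}=h_tk$ and $\psi_{t+1}=W_k\psi_t/\sqrt{p_k}$. Eq.~(\ref{unr}) follows by induction. The probability space is finite, and $\E_t$ denotes expectation given the process up to time $t$.

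Consider one step. We drop the index $t$ and label the possible values at time $t+1$ by $k$. Put
\[
\Delta_k=X_kW_k\psi-W_kX\psi,\qquad\nu_t=\sum_k\|\Delta_k\|^2.
\]
The definition of $X$ gives $\sum_kW_k^*\Delta_k=0$. Hence $\nu_t=\sum_k\|X_kW_k\psi\|^2-\|X\psi\|^2$, and we have
\[
\E_tm_{t+1}=m_t,\qquad\E_t(m_{t+1}^2+x_{t+1}^2)=m_t^2+x_t^2+\nu_t.
\]
Since $x_n=0$ and $\E m_n^2=\sum_hpf^2=1$, it follows that
\begin{equation}\label{budget}
\E x_t^2\le1,\qquad\E x_0^2+\sum_t\E\nu_t\le1,\qquad\sum_t\E(m_{t+1}-m_t)^2\le1,
\end{equation}
and that
\begin{equation}\label{drift}
\E_tx_{t+1}^2\le x_t^2+\nu_t.
\end{equation}

\noindent
{\it The signal.\/} By (\ref{unr}) the $t$-th term of (\ref{duh}) is the expectation of
\[
2\Re\sum_k\langle\dot W_k\psi,W_kX\psi+\Delta_k\rangle
=2\Re\langle-\im G\psi,m\psi+x\eta\rangle+2\Re\sum_k\langle\dot W_k\psi,\Delta_k\rangle.
\]
The term containing $m$ vanishes, and $2|\langle G\psi,\eta\rangle|\le s(P_t)$. So the expression is at most $x_ts(P_t)+2a\sqrt{\nu_t}$. Now let $(x,P)=(x_t,P_t)$ with $t$ uniform in $\{0,\dots,n-1\}$. Then (\ref{key1}) follows from (\ref{budget}).

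\medskip\noindent
{\it The error.\/} We return to a single step. Computing $(X_k-m)W_k\psi$ in two ways gives
\[
x\bigl(W_k\eta-\sqrt{p_k}\,\eta_k\bigr)=\sqrt{p_k}\bigl((m_k-m)\psi_k+(x_k-x)\eta_k\bigr)-\Delta_k,
\]
where the terms with $\sqrt{p_k}$ are absent if $p_k=0$. So $d_k=\|W_k\eta-\sqrt{p_k}\,\eta_k\|$ satisfies
\[
x^2\sum_kd_k^2\le2\sum_kp_k\bigl((m_k-m)^2+(x_k-x)^2\bigr)+2\nu_t.
\]
The map $\psi\mapsto\psi_k$, $\eta\mapsto\eta_k$ is an isometry, and $W_k\psi=\sqrt{p_k}\,\psi_k$. Hence $\bigl|\|W_ku\|-\sqrt{p_k}\bigr|\le|\langle\eta,u\rangle|d_k$ for every unit vector $u\in\ran P_t$. For the basis $u,v$ of Lemma~\ref{lem:leak}.1 we obtain
\[
\frac{\eps(P_t)}3\le\sum_j(\|K_ju\|-\|K_jv\|)^2\le\sum_k(\|W_ku\|-\|W_kv\|)^2\le2\sum_kd_k^2.
\]
The middle step is the triangle inequality for the vectors $(\|R_lK_ju\|)_l$ and $(\|R_lK_jv\|)_l$. Altogether,
\begin{equation}\label{onestep}
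x_t^2\eps(P_t)\le12\bigl(\E_t(x_{t+1}-x_t)^2+\E_t(m_{t+1}-m_t)^2+\nu_t\bigr).
\end{equation}

\noindent
{\it Summation.\/} The last two terms are controlled by (\ref{budget}). For the first we apply a concave function to $x_t^2$, as is customary for martingale square functions. Let $\varphi(0)=0$ and
\[
\varphi'(y)=2-(y/\lambda^2)^\gamma\quad(y\le\lambda^2),\qquad\varphi'(y)=(y/\lambda^2)^{-\gamma}\quad(y\ge\lambda^2).
\]
Then $0\le\varphi'\le2$. The function $\chi(y)=-\varphi''(y)=\gamma w(\sqrt y)/y$ is non-increasing and satisfies $\chi(2y)\ge\chi(y)/4$. We claim that
\begin{equation}\label{breg}
D(y,y'):=\varphi(y)+\varphi'(y)(y'-y)-\varphi(y')\ge\frac\gamma8\,w(\sqrt y)\bigl(\sqrt{y'}-\sqrt y\bigr)^2.
\end{equation}
For $y=0$ this is concavity. For $y>0$ write $D=\int_y^{y'}(y'-z)\chi(z)\,dz$. If $y'\le y$, then $D\ge\chi(y)(y'-y)^2/2$. If $y'>y$, restricting to $z\le2y$ gives $D\ge\chi(y)(y'-y)\min(y'-y,y)/8$. In both cases (\ref{breg}) follows from
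\[
y\bigl(\sqrt{y'}-\sqrt y\bigr)^2\le|y'-y|\min(|y'-y|,y).
\]
By (\ref{drift}) and (\ref{budget}),
\[
\sum_t\E D(x_t^2,x_{t+1}^2)\le\E\varphi(x_0^2)+2\sum_t\E\nu_t\le2.
\]
Hence $\sum_t\E[w(x_t)(x_{t+1}-x_t)^2]\le16/\gamma$. We multiply (\ref{onestep}) by $w(x_t)\le1$, take expectations and sum over $t$. The result is at most $12(16/\gamma+2)\le216/\gamma$, which is (\ref{key2}).\qed

\pf{Proof of Proposition~\ref{prop:low}}
Write $s=s(P)$ and $\eps=\eps(P)$. Choose $J$ so that $g=J^*GJ$ equals $s\sigma_3/2$ up to a multiple of $1$. After each use apply an optimal recovery and encode again. This iterates the logical channel $\cN_\theta$, with Kraus operators $B_k(\theta)=R_lK_j(\theta)J$.

On Bloch vectors $\cN$ acts as $\mathbf b\mapsto M\mathbf b+\mathbf c$, where $\|M\|\le1$ and $1+\tr M=\sum_k|\tr B_k|^2=4(1-\eps)$. By optimality no subsequent rotation increases $\tr M$, so $M$ is symmetric. Thus $1-M\ge0$ has trace $4\eps$, whence $\|1-M\|\le4\eps$. For unit $\mathbf b$ we have $\mathbf b\cdot(M\mathbf b+\mathbf c)\le1$, whence $|\mathbf c|\le4\eps$. So $\cN$ moves each Bloch vector by at most $8\eps$.

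Using $B_k=c_k1+C_k$ and $\sum_kB_k^*\dot B_k=-\im g$, we find for a state $\rho$ that
\[
\sum_k\dot B_k\rho B_k^*=-\im g\rho+\sum_k\bigl(\dot B_k\rho C_k^*-C_k^*\dot B_k\rho\bigr).
\]
Here $\sum_k\|\dot B_k\rho\|_1^2\le\sum_k\|\dot B_k\sqrt\rho\|_2^2\le a^2$ and $\sum_k\|C_k\|^2\le2\eps$. Adding the adjoint gives $\|\dot\cN(\rho)+\im[g,\rho]\|_1\le4a\sqrt{2\eps}\le6a\sqrt\eps$.

Start from the Bloch vector $\mathbf b_0=\mathbf e_1$. Then $|\mathbf b_t-\mathbf e_1|\le8t\eps$, and
\[
\dot{\mathbf b}_n=\sum_{t=0}^{n-1}M^{n-1-t}\bigl(s\,\mathbf e_3\times\mathbf b_t+\mathbf r_t\bigr),\qquad|\mathbf r_t|\le6a\sqrt\eps.
\]
Since $\|1-M^j\|\le4j\eps$, each term is within $8n\eps s+6a\sqrt\eps$ of $s\mathbf e_2$. The outcome is that of a measurement of $\sigma_2$. The last claim is the Cauchy--Schwarz inequality $(\sum\dot pf)^2\le F\sum pf^2$.\qed

\pf{Proof of Theorem~\ref{thm:main}}
In case 1, Proposition~\ref{prop:low} for the best exact code gives $F_n\ge n^2S(0)^2$. In case 2, the best code with $\eps(P)\le1/(32n)$ gives
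\[
\sqrt{F_n}\ge\tfrac34nS\bigl(1/(32n)\bigr)-2a\sqrt n\ge cn^{1-\beta/2}
\]
for large $n$. The other lower bounds are (\ref{sql}).

For the upper bounds we estimate $\E[xs(P)]$ and insert the result in (\ref{key1}). Let $Z=x^2w(x)\eps(P)$, so that $\E Z\le216/(\gamma n)$. For $x>0$,
\begin{equation}\label{split}
x\,\eps(P)^{b/2}=Z^{b/2}\,x^{1-b}\max(x/\lambda,\lambda/x)^{\gamma b}.
\end{equation}

In case 2 take $b=\beta$, $\lambda=1$ and $\gamma=1-\beta$. The factor following $Z^{b/2}$ is $x^{(1-\beta)^2}$ for $x\le1$ and $x^{1-\beta^2}$ for $x\ge1$, hence at most $1+x$. By (\ref{loj}) and the inequalities of Cauchy--Schwarz and Jensen, $\E[xs(P)]\le C(\E Z)^{\beta/2}=O(n^{-\beta/2})$.

Next take $b=\lambda=1$ and $\gamma=1/\log n$, $(n\ge3)$. For $x\ge1/n$ that factor is at most $\e+x$, while the event $x<1/n$ contributes $O(1/n)$. So, whatever the value of $\beta$,
\begin{equation}\label{logb}
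\E\bigl[x\sqrt{\eps(P)}\bigr]\le C\sqrt{(\log n)/n}.
\end{equation}
Together with (\ref{loj}) this proves case 3. In case 1, for each $\kappa>0$ Lemma~\ref{lem:beta} gives a constant $C_\kappa$ with $s\le S(0)+\kappa+C_\kappa\sqrt\eps$. Since $\E x\le1$, Eq.~(\ref{logb}) yields $\limsup\sqrt{F_n}/n\le S(0)+\kappa$.

In case 4 take $1<b<\min(\beta,2)$, $\lambda=n^{-1/2}$ and $\gamma=1-1/b$. For $x\ge\lambda$ the right side of (\ref{split}) is $Z^{b/2}\lambda^{1-b}$. Hence $\E[xs(P)]\le C\lambda+C\lambda^{1-b}n^{-b/2}=O(n^{-1/2})$.\qed

We next pass to continuous time.

\pf{Proof of Lemma~\ref{lem:rate}}
The expression minimized in (\ref{err}) is affine in $\cE$. Let $\tilde\eps_\tau(P)$ be its minimum when $\cE$ is replaced by $\mathrm{id}+\tau\cL$. Then $\tilde\eps_\tau=\eps_\tau+O(\tau^2)$ and $\tilde\eps_\tau=O(\tau)$, uniformly in $P$. Being a minimum of affine functions, $\tilde\eps_\tau$ is concave in $\tau$. So $\tilde\eps_\tau/\tau$ converges monotonically as $\tau\downarrow0$. The limit is semialgebraic because $\tilde\eps_\tau(P)$ is semialgebraic in $(\tau,P)$. Conjugating $P$ by a unitary $U$ has the same effect as conjugating $\cL$ by $U^*$, whence
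\[
|\tilde\eps_\tau(UPU^*)-\tilde\eps_\tau(P)|\le C\tau\|U-1\|.
\]
By equicontinuity the convergence is uniform and the limit is continuous.

Assume (\ref{kl}). The span of $J$ and the $L_jJ$ then has a basis of isometries $J_0=J,J_1,\dots$ with mutually orthogonal ranges. Take a recovery with Kraus operators $J_l^*$ and further ones vanishing on these ranges. The logical map for $\mathrm{id}+\tau\cL$ is $\rho\mapsto\rho-\im\tau[J^*HJ,\rho]$, and for it the expression in (\ref{err}) vanishes. Hence $\eps(P)=0$.

Conversely let $\eps(P)=0$. The channel with Kraus operators
\[
K_0=\e^{-\im\tau H}\Bigl(1-\tau\sum_jL_j^*L_j\Bigr)^{1/2},\qquad K_j=\sqrt\tau L_j,
\]
equals $\mathrm{id}+\tau\cL+O(\tau^2)$, so $P$ has error $o(\tau)$ for it. Let $A=z_0+\sum_jz_jL_j$ with $\sum_{j\ge1}|z_j|^2<1$. For small $\tau$, Lemma~\ref{lem:leak}.2 applies to $\sqrt\tau z_0K_0+\sum_{j\ge1}z_jK_j=\sqrt\tau A+O(\tau^{3/2})$. In the limit it shows that $\|Au\|$ is constant on the unit vectors of $\ran P$, i.e. $PA^*AP\in\C P$. Scaling and polarization give (\ref{kl}).\qed

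\pf{Proof of Theorem~\ref{thm:lind}}
Fix $T$, let $\tau=T/n$, and set
\[
\cE^\tau_\theta(\rho)=\e^{\tau\cL}(\e^{-\im\theta\tau G}\rho\,\e^{\im\theta\tau G}).
\]
This channel has signal $\tau s(P)$, error $\eps_\tau(P)$ and $a=\tau\|G\|$. It agrees with $\e^{\tau\cL_\theta}$ at $\theta=0$, and the derivatives differ by $O(\tau^2)$.

Given a protocol, move its instruments to the grid $\tau\mathbb Z$ and replace each time step by $\cE_\theta^\tau$. This changes $(p,\dot p)$ by $O(\tau)$. The Fisher information $\sup_f\sum_h(2\dot pf-pf^2)$ is lower semicontinuous in $(p,\dot p)$. It therefore suffices to bound it for protocols using $\cE^\tau_\theta$, as $\tau\to0$. For these, Proposition~\ref{prop:key} and Lemma~\ref{lem:rate} give $\E x^2\le1$ and
\[
\sqrt F\le T\,\E[xs(P)]+o(1),\qquad\E[x^2w(x)\eps(P)]\le\frac{216}{\gamma T}+o(1).
\]
The upper bounds of Theorem~\ref{thm:main} used only these inequalities, Lemma~\ref{lem:beta} and the boundedness of $\eps$. So they hold with $T$ in place of $n$.

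In Proposition~\ref{prop:low}, replacing $\cE_\theta^\tau$ by the true evolution changes the derivative of the mean by $O(n\tau^2)$. Letting $\tau\to0$ gives $\sqrt{F(T)}\ge T(1-8T\eps(P))s(P)$, and hence the lower bounds in cases 1 and 2. The linear lower bound follows by repeating a short experiment.\qed

It remains to prove the results of Sect.~\ref{sec:appl}.

\pf{Proof of Lemma~\ref{lem:forms}}
Let $r(P)=\sum_j\spr(J^*A_jJ)$. Like $s$, it is a Lipschitz function of $P$, and $r(P_u)\asymp|Q(u)|$. Lemma~\ref{lem:leak}.2, applied to $K_{j+}$, gives $r\le C\sqrt\eps$. Conversely, a recovery may read $(j,\pm)$ and undo the isometry in the polar decomposition of $K_{j\pm}J$. The logical Kraus operators are then $((1\pm J^*A_jJ)/2N)^{1/2}$, whose traceless parts are $O(r)$. By (\ref{errk}) we conclude that $\eps\asymp r^2$.

We claim that each $P$ is within $O(r)$ of some $P_u$, where $r=r(P)$. We may assume that $r$ is small. The vectors $y_k=J^*e_k\in\C^2$ satisfy $\sum_{k=0}^{q-1}\|y_k\|^2=2-\|J^*e_\star\|^2\ge1$. So we can choose $l$, and the basis of $\C^2$, such that $y_l=(c,0)$ with $c\ge q^{-1/2}$. The matrix $\im(y_ky_l^*-y_ly_k^*)$ has spread $O(r)$ and a vanishing lower diagonal entry. Its norm is therefore $O(r)$. Its entries show that $\Im(y_k)_1$ and $(y_k)_2$ are $O(r)$ for all $k$. So the second column of $J$ is $e_\star$ up to a phase and $O(r)$. The first column, being orthogonal to it, is within $O(r)$ of a unit vector $u\in\mathbb{R}^q$. This proves the claim.

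In particular exact codes are of the form $P_u$. Moreover $r(P_u)=O(r)$, so that $s(P)\le s(P_u)+O(r)=O(r^b)$ under the assumption of the lemma.\qed

\pf{Proof of Theorem~\ref{thm:all}}
By descending induction on $k$, the second family in (\ref{curve}) vanishes on the unit sphere only at $u=\pm e_0$. Near these points put $z=u_1/u_0$. The first family gives $u_k/u_0=z^k+O(|Q(u)|)$ for $k\le q$. The case $k=q$ says that $z^q=O(|Q(u)|)$. Hence $s(P_u)=|u_0u_p|\le C|Q(u)|^{p/q}$, and by compactness this holds for all $u$. Lemma~\ref{lem:forms} gives $\beta\ge p/q$. For $u$ proportional to $(1,z,\dots,z^{q-1})$ and small $z>0$ we have $|Q(u)|\asymp z^q$ and $s(P_u)\asymp z^p$. So $\beta=p/q$, and Theorem~\ref{thm:main} applies.

To obtain equal input and output spaces, define $\hat\cE_\theta$ on $\cH\oplus\cH'$. Extend $G$ and the $K_{j\pm}$ by zero on $\cH'$, and add the Kraus operators $vv^*$, with $v$ running through an orthonormal basis of $\cH'$. Codes within $\cH$ keep their signal and their error. Let $P$ be any code, with error $\hat\eps$. Lemma~\ref{lem:leak}.2 gives $r(P)=O(\sqrt{\hat\eps})$. It also gives $\|Pv\|\le\sqrt{8\hat\eps}$, since $vv^*$ annihilates a unit vector of the code. So $P$ is within $O(\sqrt{\hat\eps})$ of a code $P'$ in $\cH$, and $r(P')=O(\sqrt{\hat\eps})$. Hence $s(P)=O(\hat\eps^{\,p/(2q)})$, and $\beta$ is unchanged.

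Finally let $\cL=\hat\cE-\mathrm{id}$, so that $\mathrm{id}+\tau\cL=(1-\tau)\,\mathrm{id}+\tau\hat\cE$. The error rate of any code is then at least its error for $\hat\cE$. Equality holds for codes within $\cH$, because the two terms have outputs in the orthogonal subspaces $\cH$ and $\cH'$ and can be recovered separately. Again $\beta=p/q$, and Theorem~\ref{thm:lind} applies.\qed

\pf{Proof of Theorem~\ref{thm:log}}
Here $|Q(u)|\asymp|u_1|$, while $s(P_u)$ equals $|u_0u_1|$ in the first case and $2|u_1|$ in the second. So $\beta=1$ by Lemma~\ref{lem:forms}. In the first case $G$ is a linear combination of the $K_{j\pm}^*K_{j\pm}$. This implies $F_n=O(n)$, even with an unrestricted ancilla \cite{DM,ZJ}. By Theorem~\ref{thm:main}, only the lower bound in the second case is left.

We keep the state, conditioned on the record, in the form $e_\star-\im\theta\sqrt y\,u+o(\theta)$. Here $y\ge0$ is a function of the record, initially $0$, and $u\in\mathbb{R}^2$ is the unit vector with $u_0>0$ and
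\[
u_1=\frac{\log(1+y)}{16\sqrt y}\le\frac1{16},\qquad(u_1=0\text{ if }y=0).
\]
The signal turns the state into $e_\star-\im\theta\zeta+o(\theta)$, with $\zeta=\sqrt y\,u+e_1$. The protocol then reads $(j,\pm)$. Each value has probability $1/6+o(\theta)$ and replaces $\zeta$ by $(1\pm A_j)^{1/2}\zeta$. A unitary which fixes $e_\star$ restores the required form, with the new value
\[
y'=\bar y\pm b_j,\qquad\bar y=\|\zeta\|^2,\qquad b_j=\langle\zeta,A_j\zeta\rangle.
\]
At the end we measure in a basis containing $(e_\star\pm\im u)/\sqrt2$. These two outcomes have conditional probabilities $\frac12\mp\theta\sqrt y+o(\theta)$. So $F=4\,\E y_n$, where $y_n$ is the final value of $y$.

Let $\ell(y)=16+\log(1+y)$ and $\Psi(y)=\int_0^ydz/\ell(z)$, an increasing concave function. By construction $\zeta_1=\ell(y)/16\ge1$, and $\bar y=y+2\zeta_1-1\ge y+\zeta_1$. From $\bar y\le(\sqrt y+1)^2$ we get $\ell(\bar y)\le\ell(y)+\log3\le2\ell(y)$. Thus
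\[
\Psi(\bar y)-\Psi(y)\ge\zeta_1/\ell(\bar y)\ge1/32.
\]
Next, $b_1=\zeta_0\zeta_1$, $b_2=\zeta_1^2/2$ and $b_3=0$, so that $|b_j|\le\bar y/2$ and $b_j^2\le\zeta_1^2\bar y$. For $z\ge\bar y/2$ we have $\ell(z)\ge\ell(y)/2$, and hence
\[
|\Psi''(z)|=\frac1{(1+z)\ell(z)^2}\le\frac8{\bar y\,\ell(y)^2}.
\]
The average of $\Psi(\bar y\pm b_j)$ over the sign is therefore at least $\Psi(\bar y)-4\zeta_1^2/\ell(y)^2=\Psi(\bar y)-1/64$. Each step thus increases $\E\Psi(y)$ by at least $1/64$, and $\Psi(\E y_n)\ge n/64$ by Jensen's inequality. Since $\Psi(y)\sim y/\log y$, we conclude that $\E y_n\ge cn\log n$.\qed

\end{document}
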